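# On Perfectly Private Computation with Infinite Input Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Or, Goldwasser and Wigderson showed that an honest majority can compute any function on a finite domain with perfect privacy. Chor, Geréb-Graus and Kushilevitz showed that this fails over the integers when messages are finite strings. We determine what can be computed against passive coalitions when messages are real numbers. Every function of integer inputs, and every continuous function of real inputs, can be computed exactly and with perfect privacy in at most eight rounds. The same holds for randomized functions. For finitely many outputs we give a complete characterization: a Borel function has a private protocol with real messages if and only if it has a non-private protocol with a bounded number of integer messages. The characterization determines the optimal number of rounds up to a factor of two and an additive constant. Consequently, two real numbers cannot be compared privately, and no fixed number of rounds suffices for all privately computable functions.

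*Mathematics Subject Classification:* 94A60, 68Q11, 03E15, 60A10.

## 1. Introduction

Computing on data that nobody will disclose is a basic task in cryptography, statistics and mechanism design. Ben-Or, Goldwasser and Wigderson (1988) and Chaum, Crépeau and Damgård (1988) proved that $n$ parties joined by private channels can evaluate any function so that no minority learns more than its own inputs and outputs reveal. The *definition* of privacy makes sense for arbitrary inputs. The completeness *theorem* requires finite input sets, since its proof hides each input in a random polynomial over a finite field. This paper determines how much of the theorem survives for integers, real numbers and general Borel inputs.

Earlier work gives three pieces of the picture. Chor, Geréb-Graus and Kushilevitz (1995), hereafter CGK, proved that the theorem is false for integer inputs when messages are finite strings. Even addition cannot then be protected against one curious party. Chor and Kushilevitz (1993), following Blakley and Swanson (1983), showed that an integer cannot be perfectly *shared* using countably many possible shares, although real shares make this possible. More recently, Tjell and Wisniewski (2021), Soleymani, Mahdavifar and Avestimehr (2022) and Cadambe, Jeong and Calmon (2023) designed protocols for real arithmetic that accept some leakage or some error. To our knowledge, it has remained open whether real messages restore the completeness theorem with no leakage and no error, and which functions they allow one to compute.

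The answer is governed by a quantity that we call *depth*. It is the number of rounds needed to compute, or uniformly approximate, a function when privacy is ignored and every party may announce one integer per round. We prove three theorems.

1. Theorem 1 is a completeness theorem. Every possibly randomized function of depth $r$ has an exact, perfectly private protocol with $2r+4$ rounds, for every honest majority. This covers all functions of integers and all continuous functions of real vectors.
2. Theorem 2 is the converse. If outputs are bounded in a sense that includes all finite output sets, an $R$-round protocol that is private against single parties forces depth at most $R+1$. In particular, the millionaires' problem of Yao (1982) is solvable for integer fortunes and unsolvable for real ones.
3. Theorem 3 shows that privately computable Boolean functions can require arbitrarily many rounds. On finite domains, two rounds always suffice. It also gives a continuous Boolean function on a product of Polish spaces that has no private protocol.

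The results concern feasibility rather than efficiency: a message is an infinite string of bits, and a party may apply any Borel map. As in CGK, corrupted parties pool their information but follow the protocol. All guarantees hold for every input, and no prior is assumed.

Section 2 gives the model and the finite theory. Section 3 states the theorems and applies them. Section 4 explains the method and its antecedents. Section 5 derives the theorems from five lemmas, which are proved in the Appendix. Section 6 lists the questions that remain.

## 2. The Basic Environment

### 2.1 Notation and Definitions

Let $\mathbb N=\{0,1,2,\dots\}$ and $\mathbb B=\{0,1\}^{\mathbb N}$, and write $\oplus$ for addition modulo two. Since $\mathbb B$ is Borel isomorphic to $\mathbb R$, sending an element of $\mathbb B$ is the same as sending a real number.

There are $n\ge3$ parties. Party $i$ has a standard Borel input space $X_i$ and a Polish output space $Y_i$. Either space may be a single point. We put $X=\prod_iX_i$ and $Y=\prod_iY_i$. A subscript $T$ selects the coordinates of a coalition $T$.

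**Definition 2.1.** A *functionality* is a Markov kernel $K$ from $X$ to $Y$. A Borel function $f:X\to Y$ is identified with the kernel $x\mapsto\delta_{f(x)}$.

**Definition 2.2.** A *protocol* with $R\in\mathbb N$ rounds operates as follows.

1. Each party $i$ draws a uniformly distributed seed in $\mathbb B$, independently of the others.
2. In each round, party $i$ sends an element of $\mathbb B$ to each other party. This message is a Borel function of $x_i$, its seed, and the messages it received in earlier rounds.
3. The *view* $V_i$ consists of the seed of $i$ and all messages it received. The output $O_i\in Y_i$ is a Borel function of $(x_i,V_i)$.

**Definition 2.3.** A protocol computes $K$ *$t$-privately* if, for every coalition $T$ with $|T|\le t$, there is a Markov kernel $S_T$ such that for every $x\in X$ the pair $(V_T,O)$ has law
$$S_T(x_T,y_T;dv)\,K(x;dy).$$

This is the usual definition of perfect security against passive coalitions (Goldreich, 2004, Chapter 7). The outputs have exactly the prescribed joint law, and a coalition can simulate its view from its own inputs and outputs.

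The next notion involves no privacy.

**Definition 2.4.** A *history* of length $s$ is an element of $(\mathbb N^n)^s$. An *$r$-round conversation* consists of Borel maps $m_i(\cdot,h):X_i\to\mathbb N$, one for each party $i$ and each history $h$ of length less than $r$. Starting from the empty history, each round appends the vector
$$m(x,h)=\big(m_1(x_1,h),\dots,m_n(x_n,h)\big)$$
to the current history $h$. The final history is the *transcript* of $x$.

A function on $X$ is *$r$-determined* if it is a function of the transcript of some $r$-round conversation. A real function is *$r$-approximable* if it is a uniform limit of $r$-determined functions.

**Definition 2.5.** The *depth* of $K$ is the least $r\ge1$ such that
$$x\longmapsto\int_Y\prod_{i=1}^n\varphi_i(y_i)\,K(x;dy)\tag{2.1}$$
is $r$-approximable for all continuous $\varphi_i:Y_i\to[0,1]$. The depth is infinite if there is no such $r$.

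**Remark 2.6.** A finite list of integers can be coded by one integer, so finitely many conversations can run side by side without extra rounds. Suppose that $Y$ is finite. A function $f:X\to Y$ then has depth at most $r$ exactly when it is $r$-determined. For the nontrivial direction, approximate the indicator of each level set within $1/3$ and run these conversations together.

The inputs with a given transcript form a *box* $A_1\times\dots\times A_n$. Hence a function with finite range and finite depth is constant on each member of a countable partition of $X$ into boxes.

### 2.2 Antecedent Results

Two elementary tasks already lie outside the finite theory.

**Example 1 (Integers).** Each party holds an integer, and no bound on the integers is known. The parties want their sum, or want to know which of the first two is larger.

**Example 2 (Auctions).** Each party holds a bid in $[0,1]$. The parties want the second-highest bid, or the identity of the highest bidder, with ties resolved in favor of the lowest index.

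We use the finite completeness theorem in the two-round form proved by Applebaum, Brakerski and Tsabary (2021). It is the only cryptographic result on which our proofs depend.

**Theorem A (Finite completeness).** *If all input and output sets are finite and $t<n/2$, every function has a two-round protocol with finite messages that is perfectly correct and perfectly $t$-private.*

The threshold is optimal already on finite domains (Ben-Or, Goldwasser and Wigderson, 1988). For comparison, we record the closest earlier characterization.

**Theorem B (CGK).** *Suppose that input sets are countable and messages are finite strings. A Boolean function, with its value announced to all parties, is 1-private if and only if its communication complexity is bounded.*

## 3. The Main Results and Applications

### 3.1 The Main Results

Our first result places no restriction on the output spaces.

**Theorem 1.** *Let $1\le t<n/2$. Every functionality of depth at most $r$ can be computed $t$-privately in $2r+4$ rounds. In particular:*

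*(a) if the input spaces are countable, every functionality can be computed $t$-privately in six rounds;*

*(b) if the input spaces are $\sigma$-compact metric spaces, every weakly continuous functionality can be computed $t$-privately in eight rounds.*

A converse requires some restriction on outputs. For instance, if party 2 is entitled to learn $x_1$, it can evaluate any Borel function of $(x_1,x_2)$ by itself. The following assumption excludes this.

**Assumption 1 (Bounded outputs).** For each $i$ there is a kernel $\lambda_i$ from $X_i$ to the finite measures on $Y_i$ such that, for every $x$, the $i$-th marginal of $K(x;\cdot)$ is at most $\lambda_i(x_i;\cdot)$.

The assumption holds whenever $Y$ is finite, with $\lambda_i$ the counting measure. It also holds when the outputs are perfect secret shares of a possibly real-valued result, since each share then has a fixed law.

**Theorem 2.** *Under Assumption 1, the following are equivalent:*

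*(i) $K$ has a 1-private protocol;*

*(ii) $K$ has a $t$-private protocol for every $1\le t<n/2$;*

*(iii) $K$ has finite depth.*

*If the depth is $r<\infty$, then for each such $t$ the least number $R$ of rounds in a $t$-private protocol satisfies*
$$r-1\le R\le2r+4.$$

Theorems B and 2 have the same form. With integer messages, privacy is possible when boundedly many *bits* suffice without privacy. With real messages, it is possible when boundedly many *integers* suffice.

Our last result shows that every finite depth occurs. Let parties 1 and 2 hold $x,y\in\mathbb N^{\mathbb N}$, and let the others have no input. Define pointers
$$z_0=0,\quad z_1=x(z_0),\quad z_2=y(z_1),\quad z_3=x(z_2),\quad\dots$$
and let $f_k(x,y)=z_k\bmod2$ be the output of every party.

**Theorem 3.** *For $k\ge1$, the function $f_k$ can be computed $t$-privately in $2k+2$ rounds for every $1\le t<n/2$. Every 1-private protocol for it has at least $k-1$ rounds. The continuous Boolean function $((k,x),y)\mapsto f_k(x,y)$ has no 1-private protocol.*

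Thus $\sigma$-compactness cannot be dropped from Theorem 1(b).

### 3.2 Applications

**Example 1 (continued).** Theorem 1(a) gives perfectly private protocols for addition and comparison of integers, and for every other function of integers or rationals. The impossibility results of CGK therefore come entirely from the restriction on messages.

**Example 2 (continued).** The second-highest bid is continuous, so it can be computed exactly and privately in eight rounds.

The identity of the winner cannot be computed even 1-privately. Otherwise, Theorem 2 and Remark 2.6 would give a countable partition into boxes on which the winner is constant. Two of the uncountably many profiles $(a,a,0,\dots,0)$ would share a box, say those with bids $a<b$. That box would also contain $(a,b,0,\dots,0)$. Party 1 wins at the first two profiles and party 2 wins at the third, a contradiction.

The same argument rules out testing equality of two reals. On the other hand, any lottery whose winning probabilities are continuous in the bids is covered by Theorem 1(b).

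**Example 3 (Private regression).** Each party holds finitely many observations in $\mathbb R^d\times\mathbb R$, with no known bound on their number. The space of such data sets is a countable disjoint union of Euclidean spaces, so it is $\sigma$-compact.

For a fixed positive penalty, the pooled ridge estimator is continuous. Theorem 1(b) therefore computes it exactly, or with added noise of an exactly Gaussian law. A minority learns nothing beyond what its own data and this output imply, even about the sizes of the other data sets.

## 4. Methodological Contribution

The obvious approach is to round the inputs, apply Theorem A at each precision, and pass to the limit. It meets three obstacles.

1. The precision needed may depend on the inputs, so announcing it leaks information. Nor can the parties add up shared corrections from all precisions, because uniformly random shares do not form a convergent series.
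2. A random truncation can remove the approximation error in expectation. But a coalition that knows the truncation level sees the biased conditional law, which reveals more than the intended output.
3. A real output must be delivered in some representation. Its binary digits are discontinuous, while a general convergent sequence of approximations reveals more than its limit.

For the first obstacle, we evaluate the countable tree of a conversation from the leaves to the root. At each node, each party is offered one masked bit for every integer it might announce, and it keeps the bit for its true announcement. This local choice is the only infinite operation in the evaluation. The conversion of communication protocols into secure ones is due, in the finite setting, to Naor and Nissim (2001). Bottom-up evaluation on hidden data appears in Ishai and Paskin (2007).

For the second, we start from the randomized telescoping sums of McLeish (2011) and Rhee and Glynn (2015). Every party draws its own truncation level. We combine the levels so that averaging over *any one* of them removes the bias.

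For the third, we represent a real output by an infinite sequence of biased coins, from which the receiver recovers it by the law of large numbers. This is a randomized encoding in the sense of Ishai and Kushilevitz (2000). It also keeps all conditional probabilities away from zero and one, as the second step requires.

The converse reads a private protocol backwards. Privacy allows each party to bound the law of its view using only its own input. It can therefore name a finite approximation of its own behavior without consulting anyone else.

## 5. Outline of the Proofs

### 5.1 Theorem 1

The first lemma treats Boolean functions that are determined exactly.

**Lemma 5.1 (Evaluation).** *Let $g_0,g_1,\dots$ be $r$-determined Boolean functions on a product of standard Borel input spaces, and assign a receiver to each. For $1\le t<n/2$, the function that delivers every $g_l$ to its receiver can be computed $t$-privately in $2r+2$ rounds.*

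The second turns an approximable probability into an exact coin.

**Lemma 5.2 (Hidden coin).** *Let $r\ge1$, and let $p:X\to[1/3,2/3]$ be $r$-approximable. There are independent random variables $\xi_1,\dots,\xi_n$, with laws not depending on $x$, and an $(r+1)$-determined Boolean function $c$ of the extended inputs $(x_i,\xi_i)$, such that*
$$\Pr\big(c=1\mid(\xi_j)_{j\ne i}\big)=p(x)\qquad\text{for every $x$ and every $i$.}$$

The third reduces arbitrary outputs to coins.

**Lemma 5.3 (Encoding).** *Let $K$ have depth at most $r$. There are a partition $\mathbb N=L_1\cup\dots\cup L_n$, Markov kernels $E_i$ from $Y_i$ to $\{0,1\}^{L_i}$, and Borel maps $D_i:\{0,1\}^{L_i}\to Y_i$ with the following properties.*

*Draw $y$ from $K(x;\cdot)$. Given $y$, draw the blocks $Z^i$ independently from $E_i(y_i;\cdot)$, and let $Z\in\mathbb B$ be the combined sequence. Then:*

*(i) $D_i(Z^i)=y_i$ almost surely, for every $i$;*

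*(ii) for each finite binary word $v$, the probability $p_v(x)$ that the next bit is 1, given that $Z$ begins with $v$, is well defined, lies in $[1/3,2/3]$, and is $r$-approximable.*

**Proof of Theorem 1.** Take the functions $p_v$ of Lemma 5.3. Apply Lemma 5.2 to each, using independent variables $\xi_{i,v}$, to obtain coins $c_v$. Party $i$ generates $\xi_i=(\xi_{i,v})_v$ from a part of its seed reserved for this purpose. Define
$$Z_0=c_\varnothing,\qquad Z_l=c_{Z_0\cdots Z_{l-1}}\quad(l\ge1).$$
Each $Z_l$ is a function of finitely many coins, so it is $(r+1)$-determined by the extended inputs $(x_i,\xi_i)$. Use Lemma 5.1 to deliver $Z_l$ to the party $i$ with $l\in L_i$. This takes $2r+4$ rounds. Party $i$ outputs $O_i=D_i(Z^i)$.

Fix $x$ and a coalition $T$ with $|T|\le t$, and choose $i\notin T$. Conditionally on $(\xi_j)_{j\ne i}$, the coins $c_v$ are independent with success probabilities $p_v(x)$. Hence $Z$ has the law described in Lemma 5.3 and is independent of $\xi_T$.

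By Lemma 5.3(i), the output $O$ has law $K(x;\cdot)$. Conditionally on $O=y$, the variables $\xi_T$ and $Z^j$, $j\in T$, are independent, with $\xi_T$ having its original law and $Z^j$ having law $E_j(y_j;\cdot)$.

The simulator draws these variables from $y_T$, together with the parts of the seeds that generate $\xi_T$. It then runs the simulator of Lemma 5.1 on inputs $(x_T,\xi_T)$ and outputs $(Z^j)_{j\in T}$. That simulator is exact for every value of the extended inputs, so the joint law in Definition 2.3 is obtained.

For (a), each party can announce its input, so the depth is one.

For (b), write each $X_i$ as a countable union of compact sets and fix $\varepsilon>0$. In the first round, each party announces the first of its compact sets that contains its input. The function (2.1) is uniformly continuous on the product of the announced sets. We can therefore fix finite Borel partitions of these sets such that it varies by at most $\varepsilon$ on each product of cells. In the second round, the parties announce their cells. Hence the depth is at most two. ∎

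### 5.2 Theorems 2 and 3

**Lemma 5.4 (Reversal).** *If $K$ satisfies Assumption 1 and has a 1-private protocol with $R$ rounds, then its depth is at most $R+1$.*

**Lemma 5.5 (Pointers).** *The function $f_k$ is $k$-determined but not $(k-1)$-determined.*

**Proofs of Theorems 2 and 3.** In Theorem 2, Lemma 5.4 gives (i)⇒(iii), Theorem 1 gives (iii)⇒(ii), and (ii)⇒(i) is immediate. The same two results give the bounds on $R$.

By Lemma 5.5 and Remark 2.6, $f_k$ has depth exactly $k$. Lemmas 5.1 and 5.4 give the bounds in Theorem 3. The last function in that theorem is locally constant, hence continuous. An $R$-round private protocol for it would give one for every $f_k$, which is impossible when $k>R+1$. ∎

## 6. Open Questions and Concluding Remarks

Real messages restore the completeness theorem on all countable domains and for all continuous functions on Euclidean domains. For bounded outputs, finite depth is the exact condition for private computation.

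Three questions remain. First, Theorem 2 does not cover outputs that reveal an unbounded amount of information, and a characterization for those would have to account for what the parties are entitled to learn. Second, we have not treated parties who deviate from the protocol. Our construction does not check that their inputs to infinitely many finite computations are consistent. Third, we do not know whether the factor of two in the round bound is necessary.

## Appendix

### A.1 Proofs for Theorem 1

#### A.1.1 Evaluation

**Proof of Lemma 5.1.** A *call* is an execution of the protocol of Theorem A with fresh seeds. Countably many calls can run in the same two rounds, since their messages can be concatenated in a fixed order and one seed can be split into countably many independent seeds.

We describe the protocol for one function $g$. The protocols for the different $g_l$ run in parallel with independent randomness.

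Write $a=(a_1,\dots,a_n)$ for the inputs. Let $(m_i)$ be an $r$-round conversation, and let $G$ be the Boolean function of its transcript that gives $g$. For any history $h$ of length at most $r$, let $v_h(a)$ be the value of $G$ obtained by continuing the conversation from $h$. Thus $v_\varnothing=g$, and $v_h=G(h)$ when $h$ has length $r$. For shorter histories,
$$v_h(a)=v_{(h,m(a,h))}(a).$$

*The protocol.* For every history $h$ of length less than $r$ and every party $i$, each party $j$ draws an independent fair bit $\rho_j^{h,i}$, which we call a mask. The parties will compute shares $\sigma_j^h$, held by party $j$, such that
$$\bigoplus_j\sigma_j^h=v_h(a).\tag{A.1}$$
At length $r$, set $\sigma_1^h=G(h)$ and $\sigma_j^h=0$ for $j>1$.

Suppose that shares are available at length $s+1$. For every history $h$ of length $s$, every party $i$ and every $\kappa\in\mathbb N$, make the following call. Party $j$ supplies
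$$\mu_j=\min\{m_j(a_j,h),\kappa+1\},\qquad\rho_j^{h,i},\qquad\big(\sigma_j^{(h,k)}\big)_{k\in\{0,\dots,\kappa\}^n}.$$
These inputs range over finite sets. Only party $i$ receives an output, defined as follows.

- If $\mu_i\ne\kappa$, the output is $0$.
- If $\mu_i=\kappa$ and $i$ is the least index maximizing $\mu_j$, the output is $\bigoplus_j\big(\rho_j^{h,i}\oplus\sigma_j^{(h,\mu)}\big)$. In this case $\mu\in\{0,\dots,\kappa\}^n$.
- Otherwise, the output is $\bigoplus_j\rho_j^{h,i}$.

Party $i$ keeps the output $o^{h,i}$ of the call with $\kappa=m_i(a_i,h)$. Let $\chi^{h,i}(a)$ equal one if $i$ is the least index maximizing $m_j(a_j,h)$, and zero otherwise. By (A.1) at length $s+1$,
$$o^{h,i}=\chi^{h,i}(a)\,v_h(a)\ \oplus\ \bigoplus_j\rho_j^{h,i}.\tag{A.2}$$
Party $j$ now sets
$$\sigma_j^h=o^{h,j}\oplus\bigoplus_i\rho_j^{h,i}.$$
In the sum of these shares, every mask occurs twice, and exactly one $\chi^{h,i}(a)$ equals one. This proves (A.1) at length $s$.

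After $r$ such stages, a final call delivers $\bigoplus_j\sigma_j^\varnothing=g(a)$ to the receiver. There are $r+1$ stages of two rounds each.

*Privacy.* Fix $a$ and a coalition $T$ with $|T|\le t$, and consider all the functions $g_l$ together. Conditionally on all masks, the inputs and outputs of every call are almost surely constant, by perfect correctness. The views of $T$ in the different calls are therefore conditionally independent. By Theorem A, the law of each depends only on the inputs and outputs of $T$ in that call.

All these inputs and outputs are Borel functions of four objects: the inputs $a_T$, the masks drawn by $T$, the bits $o^{h,i}$ with $i\in T$, and the values $g_l(a)$ delivered to $T$.

Choose $j\notin T$. In (A.2), each bit $o^{h,i}$ contains its own independent mask $\rho_j^{h,i}$. The remaining terms depend only on $a$ and the masks of other parties. Hence the bits $o^{h,i}$ are independent fair bits, independent of the masks drawn by $T$.

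The simulator draws these bits and the masks of $T$ uniformly. It computes the inputs and outputs of $T$ in every call, and applies the simulators of Theorem A independently. This countable product is a Markov kernel and produces exactly the law of the view. ∎

#### A.1.2 The Hidden Coin

**Proof of Lemma 5.2.** Put $\delta_j=2^{-(n+1)(j+1)}/24$. By approximation and rounding, choose $r$-determined functions $p_j$ and increasing positive integers $d_j$ such that
$$|p_j-p|\le\delta_j\quad\text{and}\quad p_j(X)\subset2^{-d_j}\mathbb Z\qquad(j\ge0).$$

Let $\xi_i=(k_i,u_i)$, where $\Pr(k_i\ge j)=2^{-j}$ for $j\in\mathbb N$, the string $u_i$ is uniform on $\mathbb B$, and all these variables are independent. For $j\ge1$, define the integer
$$W_j=1-\prod_{i=1}^n\big(1-2^j\,\mathbf 1\{k_i\ge j\}\big).$$
Let $k^*=\max_ik_i$. Then $W_j=0$ for $j>k^*$, and always $|W_j|\le2^{nj+1}$. Each factor in the product has mean zero, so
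$$\mathbb E\big[W_j\mid(k_{i'})_{i'\ne i}\big]=1\qquad\text{for every }i.\tag{A.3}$$

Set
$$q=p_0(x)+\sum_{j\ge1}\big(p_j(x)-p_{j-1}(x)\big)W_j.$$
The $j$-th summand has absolute value at most $2\delta_{j-1}2^{nj+1}=2^{-j}/6$. Hence
$$|q-p(x)|\le\tfrac1{24}+\tfrac16<\tfrac13,$$
and so $q\in[0,1]$. Moreover, $q$ is a multiple of $2^{-d_{k^*}}$.

Let $U\in[0,1)$ be the dyadic number whose binary digits are the first $d_{k^*}$ digits of $u_1\oplus\dots\oplus u_n$. Define $c=\mathbf 1\{U<q\}$.

Fix $i$. Given all the levels $k_1,\dots,k_n$ and all strings other than $u_i$, the number $U$ is uniform on the multiples of $2^{-d_{k^*}}$ in $[0,1)$. Thus $c=1$ with conditional probability $q$. Now average over $k_i$. By (A.3) and the summable bound above, the result is
$$p_0(x)+\sum_{j\ge1}\big(p_j(x)-p_{j-1}(x)\big)=p(x).$$

It remains to exhibit a conversation for $c$. In the first round, the parties announce their levels $k_i$. In the next $r$ rounds, they run the conversations for $p_0,\dots,p_{k^*}$ side by side, and also announce the first $d_{k^*}$ digits of their strings. The transcript determines $q$ and $U$, and hence $c$. ∎

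#### A.1.3 Encoding

**Proof of Lemma 5.3.** Every Polish space is homeomorphic to a $G_\delta$ subset of the Hilbert cube (Kechris, 1995, Theorem 4.14). Choose such an embedding
$$e_i=(e_{i,j})_{j\in\mathbb N}:Y_i\to[1/3,2/3]^{\mathbb N}.$$
Its inverse extends to a Borel map on the whole cube, by assigning a fixed value off the image.

Label each position $l\in\mathbb N$ by a pair $(i,j)$ so that every pair occurs infinitely often. Let $L_i$ be the set of positions whose label begins with $i$. Under $E_i(y_i;\cdot)$, let the bits be independent, with a bit labelled $(i,j)$ having mean $e_{i,j}(y_i)$.

To define $D_i$, take the upper limiting frequency of ones at each label, truncate it to $[1/3,2/3]$, and apply the extended inverse of $e_i$. The strong law of large numbers gives (i).

Let $\pi_v(x)$ be the probability that $Z$ begins with $v$. Given $y$, this probability is a finite product of factors $e_{i,j}(y_i)$ and $1-e_{i,j}(y_i)$. So $\pi_v$ has the form (2.1) and is $r$-approximable. Each factor lies in $[1/3,2/3]$, which gives
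$$\pi_v\ge3^{-|v|},\qquad\tfrac13\pi_v\le\pi_{v1}\le\tfrac23\pi_v.$$
Thus $p_v=\pi_{v1}/\pi_v$ lies in $[1/3,2/3]$. Since the denominator is bounded away from zero, quotients of sufficiently close $r$-determined approximations converge uniformly to $p_v$. This proves (ii). ∎

### A.2 Proofs for Theorems 2 and 3

#### A.2.1 Reversal

**Proof of Lemma 5.4.** Regard $V_i$ as a countable family of bits. Using the simulator for party $i$, define the finite measure
$$\nu_i(x_i;\cdot)=\int_{Y_i}S_{\{i\}}(x_i,y_i;\cdot)\,\lambda_i(x_i;dy_i).$$
Privacy and Assumption 1 imply that, for every input $x$,
$$\Pr\nolimits_x(V_i\in\cdot)\le\nu_i(x_i;\cdot).\tag{A.4}$$

Fix the functions $\varphi_i$ in (2.1) and $\varepsilon>0$. Write $\varphi_i(O_i)=\psi_i(x_i,V_i)$.

A *finite rule* is a function of a specified finite set of bits of a view, with rational values in $[0,1]$. There are countably many finite rules. Under any finite measure, they approximate every Borel $[0,1]$-valued function in $L^1$. A Boolean function can be approximated by Boolean rules. If a function uses only some of the coordinates, its approximations can be chosen to use only those coordinates.

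Whenever we choose a rule below, we take the first suitable one in a fixed enumeration. The relevant integrals are Borel in $x_i$, so this choice is Borel in $x_i$.

*The conversation.* In the first round, party $i$ announces a finite rule $\widetilde\psi_i$ with
$$\int\big|\psi_i(x_i,v)-\widetilde\psi_i(v)\big|\,\nu_i(x_i;dv)<\varepsilon.$$

There is then one round for each $s=R,R-1,\dots,1$. Let $B_s$ be the set of bits sent in round $s$ of the protocol that are read by some rule already announced. This set is finite and is determined by the history.

For each bit in $B_s$, its sender $i$ announces a Boolean finite rule. The rule reads only the seed of $i$ and bits that $i$ received before round $s$. It is chosen to differ from the true rule for that bit, at input $x_i$, on a set of $\nu_i(x_i;\cdot)$-measure less than $\varepsilon2^{-s}/|B_s|$.

This conversation has $R+1$ rounds.

*The approximation.* The transcript describes a finite acyclic circuit. Every message bit read by an announced rule has an announced rule of its own, so the only free inputs of the circuit are seed bits. Let $G$ be the expectation of $\prod_i\widetilde\psi_i$ in this circuit when the seed bits are independent and fair. Then $G$ depends only on the transcript.

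Fix $x$, and run the circuit and the true protocol on the same seeds. Say that a *failure* occurs if some announced rule for a message bit, evaluated on the true view of its sender, differs from the true bit. By (A.4) and a union bound, the probability of a failure is at most
$$\sum_{s=1}^R\varepsilon2^{-s}\le\varepsilon.$$
If there is no failure, induction on $s=1,\dots,R$ shows that the circuit reproduces every true bit in $B_s$. Therefore
$$\Big|G-\mathbb E_x\prod_i\widetilde\psi_i(V_i)\Big|\le\varepsilon.$$
Applying (A.4) to the rules announced in the first round gives
$$\Big|\mathbb E_x\prod_i\widetilde\psi_i(V_i)-\mathbb E_x\prod_i\varphi_i(O_i)\Big|\le n\varepsilon.$$
The last expectation is the function (2.1). Hence $G$ approximates it within $(n+1)\varepsilon$, uniformly in $x$. ∎

**Remark A.1.** The argument also applies to protocols with an infinite sequence of rounds. The rules announced first read only finitely many rounds, and they fix the length of the remaining conversation. That length may depend on $x$, but the transcripts still partition $X$ into countably many boxes. So the impossibility results in Example 2 persist for such protocols.

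#### A.2.2 Pointers

Pointer chasing is the classical example for separating rounds in finite communication complexity (Papadimitriou and Sipser, 1984; Nisan and Wigderson, 1993). Here Baire category replaces the counting arguments.

**Proof of Lemma 5.5.** Announcing $z_j$ in round $j$ determines $f_k$ in $k$ rounds.

For the lower bound, let $[\alpha]$ denote the set of extensions in $\mathbb N^{\mathbb N}$ of a finite partial function $\alpha$. We use the following consequence of the Baire category theorem and the Baire property of Borel sets.

> (∗) Suppose that the Borel set $A\subset[\alpha]$ is comeager in $[\alpha]$, and that $m:A\to\mathbb N$ is Borel. Then there are a finite extension $\alpha'$ of $\alpha$ and a Borel set $A'\subset A\cap[\alpha']$, comeager in $[\alpha']$, on which $m$ is constant.

Indeed, some level set of $m$ is nonmeager, so it is comeager in a basic open subset of $[\alpha]$.

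Fix a conversation with $k-1$ rounds. Call party 1 the *holder* at step $j$ if $j$ is even, and party 2 otherwise. For $j=0,\dots,k-1$, we construct finite partial functions $\alpha_1,\alpha_2$ and Borel sets $A_i\subset[\alpha_i]$, comeager in $[\alpha_i]$, such that:

1. all inputs in $A_1\times A_2$ give the same first $j$ rounds;
2. $\alpha_1$ and $\alpha_2$ determine $z_0,\dots,z_j$;
3. $z_j$ is outside the domain of the holder's partial function.

For $j=0$, take empty partial functions and the whole spaces.

To pass from $j$ to $j+1$, first apply (∗) to the next announcement of the non-holder among parties 1 and 2. Choose an integer $z_{j+1}$ outside the domain of that party's extended partial function. Extend the holder's partial function by $z_j\mapsto z_{j+1}$, and restrict the holder's set accordingly. Then apply (∗) to the holder's next announcement.

The other parties have no inputs, so their announcements are already fixed by the history. The roles of parties 1 and 2 now switch, and all three conditions hold at step $j+1$.

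At step $k-1$, the whole transcript is constant on $A_1\times A_2$. By condition 3 and comeagerness, the holder's set contains both a function sending $z_{k-1}$ to $0$ and a function sending it to $1$. The other party's set is nonempty. Hence $f_k$ takes both values on $A_1\times A_2$, and the transcript does not determine it. ∎
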